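\documentclass[12pt]{article}
\usepackage{a4,amsmath,cite}
\allowdisplaybreaks
\newcommand{\ep}{\epsilon}
\newcommand{\bz}{\beta_0}
\newcommand{\ca}{C_A}
\newcommand{\cf}{C_F}
\newcommand{\nf}{n_f}
\newcommand{\ab}{\bar a}
\newcommand{\at}{\tilde a}
\newcommand{\Gh}{\hat\Gamma}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\Res}{\mathop{\rm Res}_{\ep=0}}

\begin{document}
\setlength{\parskip}{0.2cm}

\begin{titlepage}
\noindent\hspace*{\fill} Claude. Autonomous unpublished manuscript
\vspace{2cm}
\begin{center}
{\Large\bf The four highest large-$x$ logarithms of the quark-gluon\\[1mm]
channel in Higgs-boson and lepton-pair production}\\[3cm]
{\large\bf Abstract}
\end{center}
We resum the threshold logarithms $\alpha_{\rm s}^{\,n}\ln^{2n-1-m}(1-x)$ with
$m\le3$ in the quark-gluon coefficient functions for the Drell-Yan process and
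for Higgs production in the heavy-top limit. Only the case $m=0$ was known to
all orders. The ratio of the unfactorized quark-gluon and diagonal cross
sections depends on just two scales. We show that its logarithmic derivative is
therefore a Sudakov exponential times a single-logarithmic series, and we sum
the leading tower of that series in closed form. The same calculation extends
the resummation of the off-diagonal splitting functions from three to four
logarithms. We compare with third- and fourth-order results in the literature
and predict the $\ln^6$, $\ln^5$ and $\ln^4$ terms of both coefficient
functions at the fourth order.
\end{titlepage}

\noindent
The total cross sections for Higgs production in gluon fusion and for Drell-Yan
(DY) lepton-pair production are known to the third order of perturbative QCD
(N$^3$LO) \cite{HN3LO,DYN3LO}. Information on higher orders comes mainly from
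the threshold limit $x=M^2/\hat s\to1$, where $M$ is the mass of the produced
system. In the gluon-gluon and quark-antiquark channels this limit is governed
by the soft-gluon exponentiation \cite{SGE}. The quark-gluon channel requires
the emission of a soft quark and is suppressed by one power of $1-x$. Its
coefficient functions contain the terms
$\alpha_{\rm s}^{\,n}\ln^{2n-1-m}(1-x)$. We call these N$^m$LL contributions,
and count the logarithms of the splitting functions in the same way, starting
from the highest.

The leading logarithms (LL) were resummed by Lo Presti, Almasy and Vogt
\cite{LAV}, building on Ref.~\cite{AV10}, and were rederived diagrammatically
in Ref.~\cite{BVW}. For deep-inelastic scattering (DIS) and the off-diagonal
splitting functions, $D$-dimensional mass factorization has led to NNLL results
\cite{ASV,ALV}. That method stops at LL accuracy in the present case. The
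$n$-th order cross section involves $2n-1$ different powers of $(1-x)^{-\ep}$,
and its poles fix only their leading coefficients \cite{LAV}. In soft-collinear
effective theory the DIS problem has been solved at LL accuracy
\cite{Beneke20,BSS}. For the DY process a bare factorization formula \cite{BJV}
and the anomalous dimension of its soft function \cite{BJSW} are available, but
we are not aware of a resummation beyond the leading logarithms.

In this letter we reach N$^3$LL accuracy for both processes and for the
splitting functions. We combine the pole-cancellation idea of
Refs.~\cite{AV10,ASV,Beneke20} with the formula of Ref.~\cite{BJV} and the
collinear function of Ref.~\cite{LNSW}. The new step is to divide by the
diagonal cross section, which leaves $n$ powers of $(1-x)^{-\ep}$, and to solve
the resulting constraints to all orders.

\vspace{3mm}
Let $i$ be the parton of the Born process and $k$ the other incoming parton. We
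treat both processes at once by setting
\begin{align}
 \mbox{Higgs:}&\quad i=g,\;\; k=q,\;\; p=2\cf,\;\; \sigma=1\,, &
 \Delta&=4\,(C_k-C_i)\,,\nonumber\\
 \mbox{DY:}&\quad i=q,\;\; k=g,\;\; p=2T_f,\;\; \sigma=0\,, &
 C_s&=\tfrac12\cf-\tfrac18\Delta\,,
\end{align}
with $C_q=\cf$ and $C_g=\ca$. The index $ii$ stands for $gg$ or $q\bar q$ in
the cross sections, and $P_{ik}$ is $P_{gq}$ or $P_{qg}/(2\nf)$. As in
Ref.~\cite{LAV} we use $D=4-2\ep$, the $\overline{\rm MS}$ scheme at the scale
$M$, and coefficient functions normalized to $c_{ii}=1+O(a)$, where
$a=\alpha_{\rm s}/(4\pi)$. The Wilson coefficient of the $Hgg$ vertex is not
included. We work in Mellin space with $L=\ln N+\gamma_e$ and drop terms of
relative order $1/N$. The dictionary is
\begin{equation}
 \ln^n(1-x)\;\to\;\frac{(-1)^n}{N}\Big[L^n+\tbinom n2\zeta_2L^{n-2}
 +2\tbinom n3\zeta_3L^{n-3}+\ldots\Big]\,. \label{dict}
\end{equation}
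The diagonal splitting functions are $P_{jj}=-A_j(a)L+V_j(a)$ to all orders
\cite{Kor}. We need their differences \cite{MVV},
\begin{align}
 A&\equiv A_k-A_i=\Delta\,a\,(1+\kappa a+\ldots)\,,\qquad
 V\equiv V_k-V_i=b\,a+b'a^2+\ldots\,,\nonumber\\
 V_q&=3\cf\,a+V_q'\,a^2+\ldots\,,\qquad
 V_g=\bz\,a+\big[\beta_1-\ca(\bz-3\ca)+12\zeta_3\ca^2\big]a^2+\ldots\,,
 \nonumber\\
 V_q'&=\cf\big[\tfrac32\cf+\ca+\tfrac12\bz+4\zeta_2(\bz-3\cf)
 +12\zeta_3(2\cf-\ca)\big]\,.
\end{align}
Here $\kappa=(\frac43-2\zeta_2)\ca+\frac53\bz$, and the four-dimensional beta
function is $\beta(a)=-\bz a^2-\beta_1a^3-\ldots$ with
$\bz=\frac{11}3\ca-\frac23\nf$.

The unfactorized cross sections are $\widehat W_{ii}=\tilde c_{ii}Z_{ii}^2$ and
$\widehat W_{ik}=\tilde c_{ik}Z_{ii}Z_{kk}+\tilde c_{ii}Z_{ii}Z_{ik}$. The
$D$-dimensional coefficient functions $\tilde c$ are regular at $\ep=0$, and
$Z-1$ consists of poles. The central quantity is the ratio
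\begin{equation}
 R\equiv\frac{N\widehat W_{ik}}{\widehat W_{ii}}
 =Y\Big(\tilde r+\frac{NZ_{ik}}{Z_{kk}}\Big)\,,\qquad
 \tilde r=\frac{N\tilde c_{ik}}{\tilde c_{ii}}\,,\qquad
 Y=\frac{Z_{kk}}{Z_{ii}}\,. \label{R}
\end{equation}
Let $\cP=NP_{ik}$ and $\theta=a\,\partial_a$. The equation $dZ/d\ln M^2=PZ$
gives, at fixed bare coupling,
\begin{equation}
 \frac{dR}{d\ln M^2}=Y\big[(\cO-\ep\theta)\,\tilde r+\cP\big]\,,\qquad
 \cO\equiv\beta(a)\,\partial_a+V-LA\,. \label{dR}
\end{equation}
The ratio $Z_{ik}/Z_{kk}$ contains only poles, and its simple pole is
$-\theta^{-1}P_{ik}$. Hence $r=\tilde r|_{\ep=0}$ and $\cP$ follow from $R$ by
\begin{equation}
 r=\Res\frac{R}{\ep\,Y}\,,\qquad \cP=-\theta\,\Res\frac RY\,. \label{res}
\end{equation}

\vspace{3mm}
Our starting point for $R$ is the factorization of the bare cross sections into
hard, collinear and soft functions,
\begin{equation}
 \widehat W_{ii}=H\,S_0(M/N)\,,\qquad
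 \widehat W_{ik}=H\int\! d\omega\,d\omega'\,J^*(M\omega')\,J(M\omega)\,
 S(M/N,\omega,\omega')\,, \label{fact}
\end{equation}
with the same $H$ in both channels. The function $J=1+O(a)$ describes the
conversion of the parton $k$ into a parton $i$ of virtuality $M\omega$ and a
soft quark. All integrals are regulated by $\ep$. The second formula was
derived for the DY process in Ref.~\cite{BJV}.

That derivation rests on a power counting which is the same for Higgs
production. The final state contains only soft partons. In powers of
$\sqrt{1-x}$, a soft quark field at the hard vertex costs three powers, an
additional collinear field costs one, and the soft-quark interaction in the
Lagrangian costs one. The leading amplitude is thus the Born operator with one
insertion of this interaction on the leg $k$, which is Eq.~(\ref{fact}). The
same mechanism is analyzed for Higgs-exchange DIS in Ref.~\cite{BSS}. The spin
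average projects the soft-quark bilinear onto the direction of $k$ in both
processes. Hence their soft functions differ only by the factor
$p\,(1-\sigma\ep)$ and by the representations of the Wilson lines.

This has a useful consequence. One gluon added to the lowest-order soft diagram
gives a colour factor which is linear in $\cf$, $C_i$ and $C_k$. For a
colourless fermion, $\cf=0$ and $C_i=C_k$, the function $S$ is just its lowest
order times $S_0$. So the first correction to $S/S_0$, and the part of the
one-loop soft counterterm which is non-local in $\omega$, are
process-independent linear combinations of $\cf$ and $\Delta$. These two colour
factors are independent in the DY case, which therefore determines both
processes.

Let $\alpha(t)=a_0\,(M^2e^t)^{-\ep}$ be the dimensionless bare coupling and
$\ab(t)$ the $D$-dimensional running coupling, with $\ab(0)=a$. We write
$\alpha_c=\alpha(t)$ and $\alpha_s=\alpha(t-L)$, and likewise $\ab_c$ and
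$\ab_s$. The physical collinear and soft scales are reached at $t=-L$, and
$d/d\ln M^2$ acts as $\partial_t$. The hard function cancels in $R$. By
dimensional analysis, Eq.~(\ref{fact}) then implies
\begin{equation}
 R=\sum_{j\ge0}\,\sum_{m\ge1}R_{jm}(\ep)\,\alpha_c^{\,j}\,\alpha_s^{\,m}\,.
 \label{two}
\end{equation}
The terms with $m=1$ need only the emission of a single soft quark. With
$w=\omega N/M$ they read
\begin{equation}
 R\big|_{m=1}=p\,(1-\sigma\ep)\int_0^\infty\!\frac{dw}{w}\,e^{-w}\,
 \big[\alpha_sJ^2\big]_{\,t\,\to\,t+\ln w+\gamma_e}\,.
\end{equation}
In terms of $\Gh(1+z)\equiv e^{\gamma_ez}\,\Gamma(1+z)
=1+\frac12\zeta_2z^2-\frac13\zeta_3z^3+\ldots$ this is equivalent to
\begin{equation}
 \partial_tR\big|_{m=1}=\Gh(1+\partial_t)\,
 \big[\,p\,(1-\sigma\ep)\,\alpha_s\,J^2(\alpha_c)\big]\,. \label{one}
\end{equation}

\vspace{3mm}
We now impose the cancellation of the poles. For a function of the coupling,
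$\int^t$ denotes its integral over $t'<t$ with argument $\ab(t')$. It is
defined term by term through $\int^t\alpha^n=-\alpha^n(t)/(n\ep)$. We introduce
\begin{equation}
 \cA(t)=\int^t\!\!\int^{t'}\!\!A\,,\qquad \eta=\int_{t-L}^t\!A\,,\qquad
 U=\exp\Big\{\cA(t-L)-\cA(t)+\int^{t-L}\!V\Big\}\,.
\end{equation}
The function $U$ is a power series in $\alpha_c$ and $\alpha_s$. It has the
same singularities as $Y=\exp\int^0(V-LA)$, because at $t=-L$
\begin{equation}
 \frac UY=\exp\Big\{\int_{-2L}^{-L}\!dt'\!\int_{t'}^0\!A-\int_{-2L}^0\!V\Big\}
 \label{UY}
\end{equation}
is finite. By Eqs.~(\ref{dR}) and (\ref{two}), the quantity
$f=(\ab_sU)^{-1}\partial_tR$ is then a power series in $\alpha_c$ and
$\alpha_s$ which is finite for $\ep\to0$.

Any series with these two properties is single-logarithmic. To see this, expand
it in $\ab_c$, which is a finite reparametrization of $a$. Since
$\alpha_s=e^{\ep L}\alpha_c$, the coefficient of $\ab_c^{\,n}$ is a polynomial
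of degree at most $n$ in $e^{\ep L}$. Thus
\begin{equation}
 f=\sum_{n\ge0}\,\sum_{m=0}^nf_{nm}(\ep)\;\ab_c^{\,n}\,\lambda^m\,,\qquad
 \lambda=\frac{e^{\ep L}-1}{\ep}\,. \label{single}
\end{equation}
The $f_{nm}$ have no poles. Otherwise, as $\lambda\to L$ for $\ep\to0$, the
highest pole at order $n$ would multiply a non-zero polynomial in $L$.
Eq.~(\ref{single}) is a $D$-dimensional, all-order counterpart of the
single-logarithmic behaviour of the physical DIS evolution kernels that was
observed and conjectured in Ref.~\cite{SMVV}.

Assign the weights $2$, $1$ and $-1$ to $a$, $\ep$ and $L$. All operations
below respect this grading, so a term of relative weight $m$ first contributes
at N$^m$LL accuracy. As $\partial_t\ln U=V(\ab_s)-\eta$, the derivative
$\partial_t$ preserves the form $\ab_sUf$ and raises the weight. The operator
$\Gh(1+\partial_t)$ is therefore invertible on such functions, and we can write
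without loss of generality
\begin{align}
 \partial_tR&=\Gh(1+\partial_t)\,\Psi\,,\nonumber\\
 \Psi&=p\,(1-\sigma\ep)\,\ab_s\,U\exp\Big\{-\int_{t-L}^t(G\,\ab+G'\ab^2)
 +\chi(\eta)\nonumber\\
 &\hspace{2.5cm}+(c_c+\ep\,c_c')\,\ab_c+(c_s+\ep\,c_s')\,\ab_s
 +\xi\,\ab_s\,\eta+\ldots\Big\}\,, \label{Psi}
\end{align}
where $\chi(\eta)=\chi_2\eta^2+\chi_3\eta^3+\ldots$ and the omitted terms have
weight four or more. Indeed, the exponent is of the form (\ref{single}) with
$n\ge1$. Up to weight three there are nine monomials $\ep^j\ab_c^n\lambda^m$,
namely $(n,m,j)=(1,1,0\ldots2)$, $(1,0,0\ldots1)$, $(2,2,0\ldots1)$, $(2,1,0)$
and $(3,3,0)$. The nine constants in Eq.~(\ref{Psi}) multiply independent
combinations of them, as follows from $\ab_s=\ab_c(1+\ep\lambda)+\ldots$,
$\eta=\Delta\ab_c\lambda+\ldots$ and
$\int_{t-L}^t\ab^2=\ab_c^2(\lambda+\frac12\ep\lambda^2)+\ldots\,$. It is
convenient to define also
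\begin{equation}
 F=\bz-b-G\,,\qquad F'=\beta_1-b'-G'\,.
\end{equation}

\vspace{3mm}
Six of the nine constants belong to the collinear function. Comparing the terms
linear in $\alpha_s$ of Eq.~(\ref{Psi}) with Eq.~(\ref{one}) gives
\begin{equation}
 2\ln J=-\cA(t)-\int^t(G\,\ab+G'\ab^2)+\chi(\eta_0)+(c_c+\ep\,c_c')\,\ab_c
 +\ldots\,,\qquad \eta_0=\int^t\!A\,. \label{lnJ}
\end{equation}
The one-loop coefficients in $J=1+\alpha_cJ_1+\ldots$ are
\begin{align}
 J_1^{\rm DY}&=-c_\Gamma\,\frac{\Delta\,(2-4\ep-\ep^2)}{4\ep^2(1-2\ep)}\,,
 \qquad c_\Gamma=\frac{e^{\gamma_e\ep}\,\Gamma(1+\ep)\,\Gamma^2(1-\ep)}
 {\Gamma(1-2\ep)}\,,\nonumber\\
 J_1^{\rm H}&=c_\Gamma\Big\{-\frac{\Delta}{2\ep^2}+\frac1{1-2\ep}
 \Big[\frac{\bz-3\cf}{\ep}+\ca-2\cf+\frac{\ca+2\nf}{3(3-2\ep)}\Big]\Big\}\,.
\end{align}
The first is Eq.~(2.3) of Ref.~\cite{LNSW}. The second is the $z^0$ part of the
one-loop $g\to q\bar q$ splitting amplitude \cite{BDKS} for a small momentum
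fraction $z$ of the quark; its $z^{-\ep}$ part belongs to $S$. Expanding in
$\ep$, we find $F=3\cf$ for both processes and
\begin{align}
 \mbox{DY:}\quad &G=0\,,\qquad c_c=\tfrac12\Delta(1+\zeta_2)\,,\qquad
 c_c'=\Delta\big(1+\tfrac73\zeta_3\big)\,,\nonumber\\
 \mbox{Higgs:}\quad &G=2(\bz-3\cf)\,,\qquad
 c_c=\tfrac12\zeta_2\Delta+\tfrac{14}3\ca-16\cf+\tfrac{10}3\bz\,,\nonumber\\
 &c_c'=\tfrac73\zeta_3\Delta+\tfrac{100}9\ca-32\cf+\tfrac{56}9\bz
 -\zeta_2(\bz-3\cf)\,. \label{cc}
\end{align}

The function $\chi$ is fixed by the poles $(\ab_c/\ep)^n$ of Eq.~(\ref{lnJ}),
which follow from the evolution equation of the renormalized $J$,
Eqs.~(3.2)--(3.5) of Ref.~\cite{LNSW}. On a power $(M\omega)^u$ the derivative
$d/d\ln\mu^2$ acts as multiplication by
\begin{equation}
 \tfrac12A\ln\frac{M\omega}{\mu^2}+\tfrac12G\,\ab
 +2C_s\,\ab\,\big[h(u)+h(-u)\big]+O(\ab^2)\,,\qquad
 h(u)=\frac{d\ln\Gh(1+u)}{du}\,, \label{RGJ}
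\end{equation}
where the coefficient of the logarithm, a difference of cusp anomalous
dimensions, is exact. Ref.~\cite{LNSW} treats the DY case, $C_s=\cf-\ca/2$. The
equation reflects the renormalization of the soft operator which multiplies
$J$, so the colour argument above extends it to the Higgs case with
$C_s=\ca/2$.

The bare function is the limit $\mu\to0$ of the $D$-dimensional solution,
because $\ab$ vanishes there for $\ep<0$. On evolving down from
$\mu^2=M\omega$, the first two terms of Eq.~(\ref{RGJ}) produce the terms with
$\cA$ and $G$ in Eq.~(\ref{lnJ}). They also shift the power to
$u(t')=-\frac12\int_{t'}^tA$. With $du=\frac12A\,dt'$, the third term adds
$-(8C_s/\Delta)\int_{-\eta_0/2}^0du\,[h(u)+h(-u)]$ to $2\ln J$. The matching
corrections and the higher-order kernels are suppressed by $\ab_c$ at fixed
$\ab_c/\ep$. Therefore
\begin{equation}
 \chi(\eta)=\frac{8C_s}{\Delta}\,\ln\frac{\Gh(1-\eta/2)}{\Gh(1+\eta/2)}
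 =\frac{2\zeta_3C_s}{3\Delta}\,\eta^3+O(\eta^5)\,. \label{chi}
\end{equation}
The constants $c_s$, $c_s'$, $\xi$ and $G'$ will be determined below.

\vspace{3mm}
We can now set $\ep=0$ in Eq.~(\ref{dR}). At fixed $aL$ one has
$\partial_t\ln\Psi=-\eta+O(a)$ and $\partial_t\eta=O(a)$, so that
$\Gh(1+\partial_t)$ turns into $\Gh(1-\eta)$. This gives our first result,
\begin{align}
 &\big[\beta(a)\,\partial_a+P_{kk}-P_{ii}\big]\,\frac{Nc_{ik}}{c_{ii}}
 +NP_{ik}=\Phi\,,\label{master}\\[1mm]
 &\Phi=p\,\ab_s\,\Gh(1-\eta)
 \bigg[\frac{\Gh(1-\eta/2)}{\Gh(1+\eta/2)}\bigg]^{8C_s/\Delta}\frac UY\,
 \exp\Big\{-G\!\int_{-2L}^{-L}\!\ab\Big\}\,\big[1+O(a)\big]\,,\nonumber
\end{align}
with $U/Y$ from Eq.~(\ref{UY}). This combination of off-diagonal quantities
thus exponentiates like a diagonal coefficient function, and
Eq.~(\ref{master}) includes all terms $a^nL^{n+1}$ and $a^nL^n$ of the
exponent. Up to weight three, Eq.~(\ref{Psi}) gives
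\begin{align}
 \ln\frac{\Phi}{p\,a}&=a\big[\tfrac32\Delta L^2+(2F+G)L+c_s+c_c\big]
 +a^2\big[\tfrac76\Delta\bz L^3+h_{22}L^2+h_{21}L\big]\nonumber\\
 &\quad+a^3\big[\tfrac54\Delta\bz^2L^4+h_{33}L^3\big]
 +\tfrac{31}{20}\Delta\bz^3\,a^4L^5\,,\label{Phi}\\[1mm]
 h_{22}&=\bz\big(2F+\tfrac12G\big)+\tfrac32\Delta\kappa
 +\tfrac12\zeta_2\Delta^2\,,\nonumber\\
 h_{21}&=2F'+G'+\Delta\xi+\bz(2c_s+c_c)
 +\zeta_2\Delta\big(\tfrac12\bz+F+G\big)\,,\nonumber\\
 h_{33}&=\tfrac13\bz^2(8F+G)+\tfrac76\Delta(\beta_1+2\bz\kappa)
 +\tfrac32\zeta_2\bz\Delta^2+\tfrac13\zeta_3\Delta^2(\Delta+2C_s)\,.\nonumber
\end{align}

To separate $r$ from $\cP$ we integrate Eq.~(\ref{Psi}) in $D$ dimensions.
Write $\partial_tR=U\psi$. Then
\begin{equation}
 X=-U\sum_{n\ge0}\Big[\eta^{-1}\big(\partial_t+V(\ab_s)\big)\Big]^n\,
 \eta^{-1}\psi
\end{equation}
satisfies $\partial_tX=U\psi$. The sum terminates at each weight. Indeed, the
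only part of the operator in square brackets which does not raise the weight is
$-\ep\,(\Delta\lambda)^{-1}\partial/\partial\ab_c$, and it acts on polynomials
in $\ab_c$. Every term of $X/Y$ is regular at $\ep=0$ for $L\ne0$. By
Eq.~(\ref{dR}) its value there is
\begin{equation}
 \cO^{-1}\Phi=-\sum_{n\ge0}\Big[(LA)^{-1}\big(\beta\,\partial_a+V\big)\Big]^n
 (LA)^{-1}\Phi\,,
\end{equation}
where the $n$-th term starts at N$^n$LL accuracy.

The difference $I=R-X$ is annihilated by $\partial_t$ and hence independent of
the coupling. To compute it, substitute
\begin{equation}
 \alpha_s=-\ep\,v\,y\,,\qquad\alpha_c=-\ep\,\bar v\,y\,,\qquad
 v=\frac{\ep}{\Delta\,(1-e^{-\ep L})}\,,\qquad\bar v=v-\frac\ep\Delta\,.
\end{equation}
At each weight, $\Psi\,dt$ is a polynomial in $y$ times $e^{-y}dy$, and $X$ is
a polynomial times $e^{-y}$. As $R$ vanishes at $y=0$, the constant $I$ is the
integral of $dR$ over $0<y<\infty$, to which the derivatives in
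$\Gh(1+\partial_t)$ do not contribute. Using
$\ab=\alpha/(1-\bz\alpha/\ep)+\beta_1\alpha^3/(2\ep)+\ldots$ we obtain
\begin{align}
 I&=p\,(1-\sigma\ep)\,v\int_0^\infty\!dy\;e^{-y}\,
 \exp\,(E_1+E_2+E_3+\ldots)\,,\label{I}\\[1mm]
 E_1&=\tfrac14\bz H_1y^2-G_1y\,,\nonumber\\
 E_2&=-\tfrac19\bz^2H_2y^3+\tfrac12\bz G_2y^2
 +\ep\big(\tfrac14\kappa H_1y^2-K_1y\big)\,,\nonumber\\
 E_3&=\tfrac1{16}\bz^3H_3y^4-\tfrac13\bz^2G_3y^3
 +\ep\Big[\big(\tfrac12G_2'+\bz K_2\big)y^2
 -\tfrac1{18}(\beta_1+4\bz\kappa)H_2y^3\Big]\nonumber\\
 &\quad+\ep^2\big(\xi\,v\,y^2-K_1'y\big)-\chi_3\,\ep^3y^3\,.\nonumber
\end{align}
Here $H_n=\sum_{j=0}^nv^j\bar v^{\,n-j}$, $G_n=Fv^n+G\bar v^{\,n}$ and
$K_n=c_sv^n+c_c\bar v^{\,n}$, with primed constants in $G_n'$ and $K_n'$. The
term $E_n$ has weight $n$. After expanding in the weight, the integral amounts
to the replacement $y^n\to n!$.

Inserting $R=I+X$ into Eq.~(\ref{res}), we arrive at our main result,
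\begin{equation}
 c_{ik}=\frac{c_{ii}}N\Big\{\Res\frac I{\ep\,Y}+\cO^{-1}\Phi\Big\}\,,\qquad
 P_{ik}=-\frac1N\;\theta\,\Res\frac IY\,. \label{main}
\end{equation}
At N$^3$LL accuracy $\Phi$ and $I$ are given by Eqs.~(\ref{Phi}) and (\ref{I}).
With $\ell=\Delta L$, the remaining factors are
\begin{align}
 Y^{-1}&=\Big(1+\frac{\bz a}{\ep}\Big)^{(b-\ell)/\bz}
 \Big[1+\frac{(b'-\kappa\ell)\,a^2}{2\ep}
 +\frac{(\beta_1+\bz\kappa)\,\ell\,a^3}{3\ep^2}\Big]\,,\\[1mm]
 \frac{\ln c_{ii}}{C_i}&=8a\big[L^2+2\zeta_2-2(1-\sigma)\big]
 +a^2\Big[\tfrac{16}3\bz L^3+8\kappa L^2
 +\big(\tfrac{128}9\ca+\tfrac{112}9\bz-56\zeta_3\ca\big)L\Big]\nonumber\\
 &\quad+\tfrac{16}3a^3\big[\bz^2L^4+(\beta_1+2\bz\kappa)L^3\big]
 +\tfrac{32}5\bz^3\,a^4L^5\,,
\end{align}
where the second expression is the standard soft-gluon exponent \cite{SGE}. A
related separation at LL accuracy connects the $\overline{\rm MS}$ and
endpoint-scheme parton distributions of Ref.~\cite{BSS}.

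The residues lead to the Bernoulli functions of Refs.~\cite{AV10,ASV}. The
function $v$ generates the Bernoulli numbers $B_n$, so that for any integer $j$
\begin{equation}
 \Res\,\ep^{\,j-1}\,v\,e^{-\ell a/\ep}=\frac{(-\ell a)^j}{\ell}\,\cB_j\,,
 \qquad\cB_j=\sum_{n\ge0}\frac{B_n\,\at^{\,n}}{n!\,(n+j)!}\,,\qquad
 \at=a\Delta L^2\,.
\end{equation}
Higher powers of $v$ are reduced by $\Delta v^2=(\ep-\partial_L)\,v$. The first
two towers of logarithms are
\begin{align}
 \frac{Nc_{ik}}{p\,c_{ii}}&=\frac1\ell\Big(\cB_0-e^{3\at/2}\Big)
 +\frac1{\ell^2}\Big\{b\,(\cB_0-2\cB_{-1})+\tfrac12\bz\cB_{-2}
 +\big(3\cf-\tfrac12\bz+\sigma\Delta\big)\,\at\,\cB_1\nonumber\\
 &\hspace{2.5cm}-\Big[b+\big(6\cf+G-\tfrac32\bz\big)\at
 +\tfrac76\bz\,\at^2\Big]e^{3\at/2}\Big\}+\ldots\;. \label{NLL}
\end{align}
The first term is the result of Ref.~\cite{LAV}, and the second is the NLL
correction.

\vspace{3mm}
It remains to fix four constants by matching. For this purpose, and for the
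predictions below, we expand Eq.~(\ref{main}) as $r=p\sum_na^nr_n$ and
$\cP=p\sum_na^{n+1}\cP_n$. We write out the case $\sigma=0$. By
Eqs.~(\ref{res}) and (\ref{master}), the factor $1-\sigma\ep$ is restored by
$r\to r+\sigma\theta^{-1}\cP$ and $\cP\to\cP-\sigma\cO\theta^{-1}\cP$. We have
$\cP_0=1$, $r_1=-2L$ and, keeping four logarithms,
\begin{align}
 \cP_1&=-\tfrac12\Delta L^2-GL+c_s+c_c\,,\nonumber\\
 \cP_2&=\tfrac1{24}\Delta^2L^4+\tfrac1{12}\Delta(\bz-F+2G)L^3
 +\big[\tfrac14G(\bz-F+G)-\tfrac12\Delta(\kappa+c_s)\big]L^2\nonumber\\
 &\quad+\big[\tfrac12\Delta(2\xi-c_s'-c_c')-G'-Gc_s
 -\tfrac12c_c(\bz-F+G)\big]L\,,\nonumber\\
 \cP_3&=\tfrac1{144}\Delta^2(2F-\bz)L^5\nonumber\\
 &\quad-\tfrac1{144}\Delta\big[2\bz^2-\bz(3F-5G)+F^2-10FG+G^2
 -2\Delta(4\kappa+5c_s-c_c)\big]L^4\nonumber\\
 &\quad+\tfrac1{36}\Big\{-G\big[2\bz^2-3\bz(F-G)+F^2-4FG+G^2\big]
 +6\Delta^2(c_s'-2\xi+4\zeta_3C_s)\nonumber\\
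 &\qquad+\Delta\big[3(\beta_1-F'+G')+\kappa(4\bz-4F+5G)
 +2c_s(\bz-F+5G)\nonumber\\
 &\qquad\qquad-c_c(\bz+2F+2G)\big]\Big\}L^3\,,\\[2mm]
 r_2&=-\tfrac{13}{12}\Delta L^3-\big(2F+\tfrac14G\big)L^2
 -\tfrac12(4c_s+3c_c+\zeta_2\Delta)L
 -\tfrac12\big[c_s'+c_c'+\zeta_2(F+G)\big]\,,\nonumber\\
 r_3&=-\tfrac9{16}\Delta^2L^5-\tfrac1{144}\Delta(91\bz+241F+81G)L^4\nonumber\\
 &\quad-\tfrac1{36}\big[48F(F+\bz)+G(7\bz+25F+7G)
 +\Delta(40\kappa+38c_s+41c_c+27\zeta_2\Delta)\big]L^3\nonumber\\
 &\quad-\tfrac1{12}\big[24F'+4G'+2c_s(12\bz+12F+G)+c_c(5\bz+23F+5G)\nonumber\\
 &\qquad+3\zeta_2\Delta(3\bz+7F+5G)
 -2\Delta(c_s'-11\xi-2\zeta_3\Delta)\big]L^2\,,\nonumber\\
 r_4&=-\tfrac{1823}{8640}\Delta^3L^7
 -\tfrac1{8640}\Delta^2(5872\bz+7901F+3041G)L^6\nonumber\\
 &\quad-\tfrac1{2880}\Delta\big[1486\bz^2+\bz(6709F+1664G)+3841F^2+2842FG
 +611G^2\nonumber\\
 &\qquad+5\Delta(647\kappa+326c_s+324c_c+324\zeta_2\Delta)\big]L^5\nonumber\\
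 &\quad-\tfrac1{576}\Big\{384F(F+\bz)(F+2\bz)\nonumber\\
 &\qquad+G\big[46\bz^2+\bz(565F+69G)+385F^2+180FG+23G^2\big]\nonumber\\
 &\qquad+\Delta\big[363\beta_1+963F'+323G'+\kappa(724\bz+968F+320G)\nonumber\\
 &\qquad\qquad+c_s(1330\bz+962F+334G)+c_c(682\bz+974F+322G)\big]\nonumber\\
 &\qquad+\Delta^2\big[\zeta_2(984\bz+1188F+756G)+628\xi+10c_s'-2c_c'\nonumber\\
 &\qquad\qquad+48\zeta_3(13C_s+6\Delta)\big]\Big\}L^4\,. \label{rn}
\end{align}

We begin with the DY case. The $1/\ep$ pole of the two-loop collinear function,
Eqs.~(2.6) and (2.7) of Ref.~\cite{LNSW}, gives $G'$ through Eq.~(\ref{lnJ}).
The constants $c_s$, $c_s'$ and $\xi$ then follow in turn from the $x\to1$
limits of the two- and three-loop splitting functions \cite{MVV} and of the
second-order coefficient function \cite{HvNM},
\begin{align}
 \cP_1\big|_{L^0}&=2\ca+(5-2\zeta_2)\cf\,,\nonumber\\
 c^{(2)}_{{\rm DY},qg}\big|_{\ln^0(1-x)}&=T_f\big[(2\zeta_3-4)\ca
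 +(76\zeta_3+12\zeta_2-10)\cf\big]\,,\nonumber\\
 \frac{P^{(2)}_{qg}}{2\nf}\Big|_{\ln(1-x)}&=-\tfrac{19}9\ca^2
 +\tfrac{145}9\ca\cf-17\cf^2-\tfrac19\bz(38\ca-47\cf)\nonumber\\
 &\quad+2\zeta_2\ca(\bz-3\cf)+8\zeta_3(\ca-\cf)(5\ca-8\cf)\,.
\end{align}
The result is
\begin{equation}
 c_s=7\cf-4\zeta_2(\cf-C_s)\,,\quad
 c_s'=(14-3\zeta_2-8\zeta_3)\cf-12\zeta_3C_s\,,\quad
 \xi=6\zeta_3C_s\,. \label{cs}
\end{equation}
These three constants are determined by the terms $\alpha_s^2$ and
$\alpha_s^2\alpha_c$ of $\Psi$. After dividing by $\alpha_sJ^2$, those terms
involve only the first correction to $S/S_0$ and, for $\xi$, the universal
double pole of $J_1$. By the colour argument below Eq.~(\ref{fact}),
Eq.~(\ref{cs}) therefore holds for Higgs production as well.

The last unknown is $G'$ in the Higgs case. We take it from the $\ln^2(1-x)$
term of the third-order coefficient function, Eq.~(2.13) of Ref.~\cite{ADDF}.
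The values of $G'=\beta_1-b'-F'$ for the two processes are then both given by
\begin{align}
 F'&=V_q'+\Delta\big[\big(\tfrac{16}9-7\zeta_3\big)\ca
 +\big(\tfrac{14}9-\tfrac12\zeta_2\big)\bz\big]\nonumber\\
 &\quad-4C_s\big[\zeta_2(\bz-3\cf)+3\zeta_3(2\cf+\Delta)\big]\,. \label{Fp}
\end{align}
Eqs.~(\ref{cc}), (\ref{chi}), (\ref{cs}) and (\ref{Fp}) complete the N$^3$LL
resummation (\ref{main}).

\vspace{3mm}
Several known results have not entered the matching and provide checks. First,
for Higgs production we recover the large-$x$ limit of the two-loop $P_{gq}$
and, after restoring the Wilson coefficient, all four terms of the second-order
coefficient function at $x\to1$ in Ref.~\cite{HK}. Second, with $l=\ln(1-x)$,
the third-order expansion is
\begin{align}
 \frac{c^{(3)}_{{\rm H},qg}}{2\cf}&=\big(9\cf^2+\tfrac{50}3\cf\ca
 +\tfrac{115}3\ca^2\big)\,l^5\nonumber\\
 &\quad-\tfrac1{36}\big(229\cf^2+1363\cf\ca-1448\ca^2+253\bz\cf
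 +275\bz\ca\big)\,l^4\nonumber\\
 &\quad+\Big[-\tfrac{211}6\cf^2-\tfrac{949}{27}\cf\ca+\tfrac{1354}{27}\ca^2
 +\tfrac{658}{27}\bz\cf+\tfrac{1277}{27}\bz\ca+\tfrac76\bz^2\nonumber\\
 &\qquad-\tfrac49\zeta_2\big(193\cf^2+331\cf\ca+484\ca^2\big)\Big]\,l^3
 +O(l^2)\,.
\end{align}
These three terms use no three-loop input. They agree with Ref.~\cite{ADDF} for
all $N_c$ and $\nf$, which tests in particular the transfer of
Eq.~(\ref{fact}) to Higgs production.

Third, the first three towers of $P_{qg}$ and $P_{gq}$ in Eq.~(\ref{main})
coincide with Eqs.~(3.4) and (3.5) of Ref.~\cite{ALV}. Those expressions were
reconstructed from a finite number of orders, and they are derived here to all
orders. The fourth tower starts to be predictive at four loops, where it gives
for QCD
\begin{align}
 P^{(3)}_{qg}\big|_{\,l^3}&=-151.024\,\nf+28.5990\,\nf^2-1.09739\,\nf^3\,,
 \nonumber\\
 P^{(3)}_{gq}\big|_{\,l^3}&=3922.08-559.869\,\nf+26.1326\,\nf^2
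 -0.526749\,\nf^3\,. \label{P3}
\end{align}
For general colour factors the $\nf^2$ term in the second line is
$\cf(2656\,\ca-2404\,\cf)/243$, in agreement with Eq.~(9) of
Ref.~\cite{FHMVV}. The complete four-loop singlet splitting functions have
appeared very recently \cite{P4}. We have not compared Eq.~(\ref{P3}) with
them. This comparison would test the coefficient $\chi_3$, to which none of the
above checks is sensitive. Nor have we compared with the third-order DY result
of Ref.~\cite{DYN3LO}.

At the fourth order, Eqs.~(\ref{dict}), (\ref{main}) and (\ref{rn}) lead to the
following QCD predictions for the coefficients of $a^4$:
\begin{align}
 c^{(4)}_{{\rm H},qg}&=8174.62\,l^7-(13228.2-1025.47\,\nf)\,l^6\nonumber\\
 &\quad-(121174+6207.91\,\nf-60.6804\,\nf^2)\,l^5\nonumber\\
 &\quad+(923560-8935.71\,\nf-306.385\,\nf^2+0.757202\,\nf^3)\,l^4+O(l^3)\,,
 \\[2mm]
 c^{(4)}_{{\rm DY},qg}&=1144.59\,l^7-(4154.00-185.471\,\nf)\,l^6\nonumber\\
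 &\quad-(23980.9+858.006\,\nf-7.84979\,\nf^2)\,l^5\nonumber\\
 &\quad+(177137-2253.56\,\nf-29.6475\,\nf^2)\,l^4+O(l^3)\,.
\end{align}
The $l^7$ terms follow from the all-order formula of Ref.~\cite{LAV}. In the
expansion printed in the arXiv version of that paper, the coefficient
$3166/135$ of $\cf^2\ca^2$ should read $3166/45$.

\vspace{3mm}
In conclusion, the all-order knowledge of the quark-gluon channel in Higgs and
lepton-pair production has been extended from one to four threshold logarithms,
and that of the off-diagonal splitting functions from three to four. The
results are Eq.~(\ref{main}) and the exponentiated relation (\ref{master}).
They rest on the bare factorization formula (\ref{fact}) and the evolution
equation (\ref{RGJ}), which we took from the literature for the DY process and
extended to Higgs production by power counting and colour algebra. They are
restricted to the leading power in $1-x$. The form (\ref{single}) holds at
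every logarithmic order, so each further tower requires only a finite number of
new constants. The third-order cross sections and the four-loop splitting
functions are the natural source for those of the fifth tower.

{\small
\begin{thebibliography}{99}
\bibitem{HN3LO} C. Anastasiou, C. Duhr, F. Dulat, F. Herzog and
 B. Mistlberger, arXiv:1503.06056; B. Mistlberger, arXiv:1802.00833.
\bibitem{DYN3LO} C. Duhr, F. Dulat and B. Mistlberger, arXiv:2001.07717.
\bibitem{SGE} G. Sterman, Nucl. Phys. B281 (1987) 310; S. Catani and
 L. Trentadue, Nucl. Phys. B327 (1989) 323; S. Moch and A. Vogt,
 hep-ph/0508265.
\bibitem{LAV} N.A. Lo Presti, A.A. Almasy and A. Vogt, Phys. Lett. B737 (2014)
 120, arXiv:1407.1553.
\bibitem{AV10} A. Vogt, arXiv:1005.1606.
\bibitem{BVW} M. van Beekveld, L. Vernazza and C.D. White, arXiv:2109.09752.
\bibitem{ASV} A.A. Almasy, G. Soar and A. Vogt, JHEP 03 (2011) 030,
 arXiv:1012.3352.
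\bibitem{ALV} A.A. Almasy, N.A. Lo Presti and A. Vogt, JHEP 01 (2016) 028,
 arXiv:1511.08612.
\bibitem{Beneke20} M. Beneke, M. Garny, S. Jaskiewicz, R. Szafron, L. Vernazza
 and J. Wang, JHEP 10 (2020) 196, arXiv:2008.04943.
\bibitem{BSS} M. Beneke, M. Schnubel and R. Szafron, arXiv:2608.25502.
\bibitem{BJV} A. Broggio, S. Jaskiewicz and L. Vernazza, arXiv:2306.06037.
\bibitem{BJSW} M. Beneke, Y. Ji, E. S\"under and X. Wang, arXiv:2502.01973.
\bibitem{LNSW} Z.L. Liu, M. Neubert, M. Schnubel and X. Wang,
 arXiv:2112.00018.
\bibitem{Kor} G.P. Korchemsky, Mod. Phys. Lett. A4 (1989) 1257.
\bibitem{MVV} S. Moch, J.A.M. Vermaseren and A. Vogt, hep-ph/0403192;
 A. Vogt, S. Moch and J.A.M. Vermaseren, Nucl. Phys. B691 (2004) 129,
 hep-ph/0404111, and references therein.
\bibitem{BDKS} Z. Bern, V. Del Duca, W.B. Kilgore and C.R. Schmidt,
 hep-ph/9903516.
\bibitem{SMVV} G. Soar, S. Moch, J.A.M. Vermaseren and A. Vogt, Nucl. Phys.
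 B832 (2010) 152, arXiv:0912.0369.
\bibitem{HvNM} R. Hamberg, W.L. van Neerven and T. Matsuura, Nucl. Phys. B359
 (1991) 343; Erratum, B644 (2002) 403.
\bibitem{ADDF} C. Anastasiou, C. Duhr, F. Dulat, E. Furlan, T. Gehrmann,
 F. Herzog and B. Mistlberger, arXiv:1411.3584.
\bibitem{HK} R.V. Harlander and W.B. Kilgore, hep-ph/0201206.
\bibitem{FHMVV} G. Falcioni, F. Herzog, S. Moch, J. Vermaseren and A. Vogt,
 arXiv:2310.01245.
\bibitem{P4} {\it The four-loop singlet splitting functions in QCD},
 arXiv:2612.35710.
\end{thebibliography}}

\end{document}
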